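\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rv}{{\bf r}}
\newcommand{\rh}{\hat{\bf r}}
\newcommand{\J}{{\cal J}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{Bounds on intermittency in three-dimensional turbulence with power-law forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds for the three-dimensional Navier-Stokes equations
driven by a white-in-time Gaussian force of spectrum $Dk^{3-y}$. They
hold uniformly in the Reynolds number and in the ultraviolet cutoff of
the force. For $8/3<y<4$ the energy input diverges with the cutoff. We
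prove that the nonlinear term nevertheless transfers at most a fixed
multiple of the power injected at scales larger than
$\eta=(\nu^3/D)^{1/y}$. As a consequence, velocity increments have
their dimensional size at the scale $\eta$ and become Gaussian far
below it, and the moments of order $q\le1$ of the coarse-grained
dissipation have no anomalous scaling. The fluctuations of this
dissipation vanish, as the cutoff is removed, if and only if $y\le4$.
These results need no closure or scaling assumption. Under two explicit
hypotheses on the inviscid limit we also obtain the inertial-range
exponents $\zeta_p=p(y-3)/3$, for $3<y<4$ and all orders $0<p<12/y$.
\end{abstract}
\maketitle

How much the small scales of a turbulent flow remember of the way it is
stirred is a question as old as Kolmogorov's theory \cite{frisch}. A
random force acting at all scales, with spectrum $E_f(k)\sim Dk^{3-y}$,
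allows one to tune the competition between direct injection and the
cascade. It was introduced for the Renormalization Group (RG), which at
small $y$ predicts $E(k)\sim k^{1-2y/3}$ \cite{FNS77,DDM79}. For $y>3$
this spectrum corresponds to velocity increments of size
\be
u_r=(Dr^{y-3})^{1/3},
\label{dim}
\ee
and at $y=4$ it is Kolmogorov's. Such slopes are outside the controlled
range of the expansion \cite{EY94}, and what is known about them comes
mostly from simulations.

Following an earlier numerical study \cite{SMP98}, Biferale, Lanotte and
Toschi \cite{BLT04} compared $y=3.5$ with $y=6$ at Taylor-Reynolds
numbers up to $220$. At $y=3.5$ they found the scaling (\ref{dim}),
nearly Gaussian increments and a very different distribution of the
dissipation. At $y=6$ they found the usual anomalous scaling. They
placed the transition at $y_c=4$. Passive scalars and shell models then
suggested that for $y<4$ dimensional scaling holds up to a finite
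critical order $p_c$ \cite{BCLST04}, as is also found for the Burgers
equation \cite{MBPF05}. In shell models, the functional RG gives
different fixed points for power-law and large-scale stirring
\cite{FTBC23}.

Rigorous results are scarce. Mattingly and Suidan proved that the high
Fourier modes of a roughly forced flow approach those of the linear
Stokes equation \cite{MS05}, and Coe, Hairer and Tolomeo proved that the
two stationary laws are equivalent \cite{CHT25}. Both results are
two-dimensional and hold at fixed viscosity. In three dimensions there
are criteria for Kolmogorov scaling \cite{FGHR08} and for the $4/5$ law
\cite{BCPW19}, both for forces of finite power, and bounds on the mean
dissipation for rough deterministic forces \cite{CDP07}.

Several questions thus remain. Can an input that diverges in the
ultraviolet leak back and disturb larger scales? Does the suppression
of intermittency survive as the Reynolds number grows? Is the
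threshold exactly $4$, and how large is $p_c$? Two obstacles stand in
the way. The energy balance gives no bound when the input diverges, and
perturbing the Stokes solution requires control of the large-scale
velocity, which is not available at high Reynolds number. Below we
remove both obstacles and draw the consequences for structure functions,
probability densities and dissipation. Only Theorem~3 rests on
unproved hypotheses, which are stated with it.

We work in a periodic box of side $2\pi L$, with ordinary viscosity:
\be
du+{\cal P}_N(u\cdot\nabla u)\,dt=\nu\Delta u\,dt+dW .
\label{ns}
\ee
Here $u=\sum_k\hat u_ke^{ik\cdot x}$, and ${\cal P}_N$ projects on
solenoidal fields with $0<|k|\le N$. The Wiener process $W$ has the
covariance used in \cite{BLT04},
\begin{align*}
\la W_a(x,t)W_b(0,t)\ra&=t\sum_kF_kP_{ab}(k)e^{ik\cdot x},\\
F_k&=DL^{-3}|k|\,(L^{-2}+k^2)^{-y/2},
\end{align*}
for $0<|k|\le K$, with $F_k=0$ beyond $K$ and $P(k)$ the transverse
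projector. Averages refer to any translation-invariant stationary law of
(\ref{ns}). Such laws exist and have finite moments, by the standard
energy estimate \cite{KS12}. We write $\|\cdot\|_n=\la|\cdot|^n\ra^{1/n}$
and $\delta_\rv u=u(\rv)-u(0)$. The power injected below the wavenumber
$\lambda$ is $\epsilon(\lambda)=\sum_{|k|\le\lambda}F_k$, and It\^o's
formula gives
\be
\nu\la|\nabla u|^2\ra=\epsilon\equiv\epsilon(K).
\label{bal}
\ee
The viscous length and the Reynolds number are
\[
\eta=(\nu^3/D)^{1/y},\qquad Re=u_LL/\nu=(L/\eta)^{y/3}.
\]

Throughout we assume
\[
y>8/3,\quad K\eta\ge1,\quad N\ge4K,\quad L\ge L_0\eta .
\]
The constant $L_0$ is fixed and large enough for lattice sums over shells
with $|k|\ge L_0/4L$ to be comparable with integrals. Unless stated
otherwise, constants $c,C$ depend on $y$ and on the orders or ratios
named in each statement, {\it but not on $\nu,D,L,K,N$ or on the
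stationary law}. In particular the resolution $N$ is arbitrarily high,
and no regularity theory is needed. The number
$\Lambda=\epsilon(1/\eta)\eta^4/\nu^3$ is comparable to $1$ for $y<4$, to
$\ln(L/\eta)$ for $y=4$, and to $(L/\eta)^{y-4}$ for $y>4$. In proofs we
use units $\nu=\eta=D=1$, unless two viscosities are being compared.

We begin with the energy transfer. Choose a smooth radial $\psi\ge0$,
supported in $1/2<|k|<2$, such that the multipliers
$\psi_j=\psi(k/k_j)$, with $k_j=2^j/\eta$ and $j\in\mathbb Z$, satisfy
$\sum_j\psi_j^2=1$. The mean power which the nonlinear term delivers to
shell $j$ is
\[
T_j=\sum_k\psi_j^2\left[\nu k^2\la|\hat u_k|^2\ra-F_k\right].
\]
Equation (\ref{bal}) only gives $\sum_j|T_j|\le2\epsilon$, which grows
like $K^{4-y}$ for $y<4$. Our main result removes this divergence.

\head{Theorem 1}
(i) $\sum_j|T_j|\le C\epsilon(1/\eta)$.

(ii) One can construct together a field $v$ with the law of $u$, and a
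Gaussian field $z$ with the stationary law of the Stokes equation, so
that
\be
\la|\nabla v(x)-\nabla z(x)|\ra\le C\Lambda\,\nu/\eta^2
\quad\text{for }|x|\le\eta .
\label{coupling}
\ee

(iii) If $y<4$, then $u=u'+u''$, where $u'$ and $u''$ are homogeneous
random fields determined by $u$, and
\be
\|\nabla u''\|_2\le C\nu/\eta^2,\qquad
\|\delta_\rv u'\|_n\le C_n\sigma(r)
\label{split}
\ee
for all $r\le\eta$ and $n\ge1$. Here
$\sigma(r)^2=r^2D\kappa^{4-y}/\nu$ and $\kappa=\min(1/r,K)$.

\smallskip
For $y<4$, part (i) bounds the energy flux through every shell, in either
direction, by $CD\eta^{y-4}$. This is the value which the flux
$Dk^{4-y}$ of \cite{BLT04} would reach at $k=1/\eta$. The idea of the
proof is that each shell beyond $1/\eta$ contains a Gaussian part, which
by itself dissipates almost all the power injected there. The total
dissipation is fixed by (\ref{bal}), so little is left for the rest of
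the flow.

\pf {\it Step 1: the moving frame.} We remove sweeping by the
quasi-Lagrangian transformation of Belinicher and L'vov \cite{BL87}.
Vasseur used a similar frame for estimates on higher derivatives
\cite{V10}. Let $X(t)$ be a fluid trajectory whose starting point is
uniform in the box and independent of $u$ and $W$. Put
$v(x,t)=u(X(t)+x,t)$. The flow preserves volume, so $X(t)$ is uniform
conditionally on $u$. Hence $v(\cdot,t)$ has the law of $u$ at every
time. Since $\hat v_k=e^{ik\cdot X}\hat u_k$ and $X$ is differentiable,
\be
dv+{\cal N}\,dt=\Delta v\,dt+dB,\quad
{\cal N}={\cal P}_N[(v-v(0))\cdot\nabla v],
\label{ql}
\ee
where $v(0)$ is the value at $x=0$ and
$d\hat B_k=e^{ik\cdot X}d\hat W_k$. The phases are non-anticipating and
cancel in the quadratic covariations. By L\'evy's theorem, $B$ is a Wiener
process with the same covariance as $W$.

Equation (\ref{ql}) is autonomous and preserves the law of $u$, so we can
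take a stationary solution on the whole time axis. At time $0$ we
then have $v=z+w$, with
\be
z=\int_{-\infty}^0e^{-t\Delta}dB,\qquad
w=-\int_0^\infty e^{\tau\Delta}{\cal N}(-\tau)\,d\tau .
\label{duh}
\ee
The field $z$ is the Gaussian Stokes field. Each of $v$ and $z$ is
homogeneous, but the pair need not be.

{\it Step 2: the nonlinear term.} Define
\[
s(r)=\sup_{|x|\le r}\|u(x)-u(0)\|_2 .
\]
By homogeneity $s$ is subadditive, so $s(ar)\le(1+a)s(r)$. Let
$m(k)=m_0(k/\lambda)$, where $m_0$ is smooth and supported in
$1/2\le|k|\le2$, and $2\lambda\le N$. For any fixed point $x$, the field
$(v-v(0))\cdot\nabla v$ is the divergence, in $x'$, of the tensor
\[
(v(x')-v(0))\otimes(v(x')-v(x)).
\]
By the Schwarz inequality, the mean modulus of this tensor is at most
\[
(1+\lambda|x'-x|)^2\,s(1/\lambda)\,[s(1/\lambda)+s(|x|)] .
\]
The operator $m\,e^{\tau\Delta}{\cal P}_N\,{\rm div}$ has a smooth symbol
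supported in an annulus. It acts on periodic fields by convolution over
$\mathbb R^3$, with a kernel bounded by
$C\lambda^4e^{-\tau\lambda^2/8}(1+\lambda|x'-x|)^{-6}$. Therefore
\be
\|m\,e^{\tau\Delta}{\cal N}(x)\|_1\le
C\lambda e^{-\tau\lambda^2/8}s(\tfrac1\lambda)
[s(\tfrac1\lambda)+s(|x|)].
\label{nl}
\ee

Let $\J=\{j\ge0:k_j<2K\}$ and $s_j=s(1/k_j)$. For $j\in\J$ we have
$2k_j\le N$, and integrating (\ref{nl}) over $\tau$ gives
\be
\big\||\nabla|\psi_jw(x)\big\|_1+\|\nabla\psi_j^2w(x)\|_1
\le Cs_j[s_j+s(|x|)].
\label{w}
\ee
Only velocity differences appear, so the large-scale velocity has dropped
out.

{\it Step 3: a sum rule.} Let $v_j,z_j,w_j$ be the values of
$|\nabla|\psi_jv$, $|\nabla|\psi_jz$, $|\nabla|\psi_jw$ at $x=0$. Set
$Z_j=\la|v_j|^2\ra$ and $I_j=\la|z_j|^2\ra=\sum_k\psi_j^2F_k$. Homogeneity
gives $T_j=Z_j-I_j$, and (\ref{bal}) gives $\sum_jT_j=0$. Also
\be
T_j=\la|w_j|^2\ra+2\la z_j\cdot w_j\ra .
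\label{T}
\ee
The quantity to be estimated is
\[
H=\sum_{j\notin\J}Z_j+\sum_{j\in\J}\la|w_j|^2\ra ,
\]
which is finite because $N$ is. Summing over shells, we find
\be
H=\sum_{j\notin\J}I_j-2\sum_{j\in\J}\la z_j\cdot w_j\ra .
\label{sum}
\ee
Shells with $k_j\ge2K$ are unforced, and those with $j<0$ lie in
$|k|\le1$. The first sum in (\ref{sum}) is thus at most $\Lambda$.

{\it Step 4: closing the estimate.} Put $\bar y=\min(y,3)$, so that
$I_j\le Ck_j^{4-\bar y}$ for $j\ge0$. From Parseval's identity,
$s_j^2\le16\sum_i\min(k_i^{-2},k_j^{-2})Z_i$. For $i\in\J$ we use
$Z_i\le2I_i+2\la|w_i|^2\ra$. Since $2<\bar y<4$, this yields
\be
s_j^2\le C(1+H)\,k_j^{2-\bar y},\qquad j\ge0 .
\label{s}
\ee
All moments of a centered Gaussian vector $G$ are comparable. H\"older's
inequality then gives, for any random vector $R$ and $0<\theta\le1$,
\be
\la|G||R|\ra\le C_\theta\|G\|_2\,\|R\|_1^{1-\theta}\|R\|_2^{\theta}.
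\label{hold}
\ee
Take $G=z_j$ and $R=w_j$, with $j\in\J$. We have $\|w_j\|_1\le Cs_j^2$ by
(\ref{w}), and $\|w_j\|_2^2\le H$. Hence
\begin{align*}
|\la z_j\cdot w_j\ra|&\le Ck_j^{-\gamma}(1+H)^{1-\theta/2},\\
\gamma&=(1-\theta)(\bar y-2)-(4-\bar y)/2 .
\end{align*}
Because $\bar y>8/3$, we can fix $\theta>0$ with $\gamma>0$. For $y\ge3$
one may take $\theta=\gamma=1/4$. The series in (\ref{sum}) is then
dominated by a geometric one, and
\[
H\le\Lambda+C(1+H)^{1-\theta/2}.
\]
The right side is sublinear in $H$, and $\Lambda\ge c$. We conclude that
\be
H\le C\Lambda,\qquad s_j^2\le C\Lambda k_j^{2-\bar y}\quad(j\ge0).
\label{H}
\ee
By (\ref{T}),
$\sum_j|T_j|\le H+\Lambda+2\sum_\J|\la z_j\cdot w_j\ra|\le C\Lambda$. This
is (i).

For (ii), write $\nabla w=\sum_j\nabla\psi_j^2w$. The shells outside $\J$
contribute at most $H^{1/2}+\Lambda^{1/2}$ in the norm $\|\cdot\|_2$, as
one sees by estimating $v$ and $z$ separately. For $|x|\le1$, the shells
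in $\J$ contribute at most
$C\Lambda\sum_{j\ge0}k_j^{1-\bar y/2}\le C\Lambda$ in the norm
$\|\cdot\|_1$, by (\ref{w}) and (\ref{H}).

{\it Step 5: the decomposition.} For $j\in\J$, let $\Phi_j(v)$ be the
conditional mean of $z_j$ given the field $v$ at time $0$. For
$j\notin\J$, let $\Phi_j=0$. Define the homogeneous fields
\[
a'_j(x)=\Phi_j(u(x+\cdot)),\qquad a''_j=|\nabla|\psi_ju-a'_j .
\]
For $j\in\J$, the variable $a''_j(x)$ is distributed as the conditional
mean of $w_j$. Jensen's inequality gives
$\|a'_j\|_n\le C_nI_j^{1/2}$ and $\sum_j\|a''_j\|_2^2\le H$.

Set $u'=\sum_j|\nabla|^{-1}\psi_ja'_j$, and define $u''$ from the $a''_j$
in the same way. Since $\sum_j\psi_j^2=1$, we have $u=u'+u''$. The
Schwarz inequality, applied to each Fourier mode, gives
$\|\nabla u''\|_2^2\le H\le C$. Finally, the kernel of
$\delta_\rv|\nabla|^{-1}\psi_j$ has $L^1$ norm at most $C\min(r,1/k_j)$.
Thus, for $2<y<4$,
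\[
\|\delta_\rv u'\|_n\le C_n\sum_{j\in\J}\min(r,k_j^{-1})k_j^{2-y/2}
\le C_nr\kappa^{2-y/2}.
\]
This is (iii).\eop

What does this imply for the structure functions
$S_p(\rv)=\la|\delta_\rv u\cdot\rh|^p\ra$? To complement the upper bounds
we need an elementary lower bound, in the spirit of Kuksin's
non-degeneracy estimates \cite{K08}. Let $Y$ be a stationary real process
with $dY=b\,dt+g\,d\beta$, where $\beta$ is a Brownian motion and $g$ is
constant. Then $g\sqrt{2t/\pi}\le2\|Y\|_1+t\|b\|_1$ for every $t$.
Optimizing in $t$ gives
\be
\|Y\|_1\ge g^2/(4\pi\|b\|_1).
\label{ito}
\ee

\head{Lemma} Let $\eta\le r\le L/L_0$ and suppose that $s(r)\le Au_r$.
Then $S_p(\rv)\ge c\,u_r^p$ for all $p>0$, with $c=c(y,A,p)$.

\pf Let $m=\psi(2rk)$ and $Y=\rh\cdot\delta_\rv(mv)$. The support of $m$
lies in the forced band, so (\ref{ql}) gives
\[
g^2=\sum_kF_km^2|e^{ik\cdot\rv}-1|^2|P(k)\rh|^2\ge c\,u_r^3/r .
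\]
The nonlinear part of the drift has mean modulus at most $Cs(r)^2/r$, by
(\ref{nl}). The viscous part has mean modulus at most $Cs(r)/r^2$,
because its kernel has zero integral. Since $1/r\le u_r$ for $r\ge1$, we
get $\|b\|_1\le Cu_r^2/r$, and so $\|Y\|_1\ge c\,u_r$.

Now $Y$ is obtained by convolving the homogeneous field
$\rh\cdot[v(x+\rv)-v(x)]$ with a kernel of bounded $L^1$ norm. Hence
$\|Y\|_1\le CS_1$. For the other orders, H\"older's inequality gives
$S_p\ge S_1^p$ if $p\ge1$, and
\be
S_p\ge S_1^{2-p}S_2^{p-1}\qquad\text{if }p<1 .
\label{int}
\ee
This proves the claim.\eop

\head{Theorem 2} Let $y<4$, $M\ge1$ and $p_*=12/y$.

(i) For $0<p\le2$ and $\eta\le r\le\min(M\eta,L/L_0)$,
\be
c\,u_r^p\le S_p(\rv)\le Cu_r^p .
\label{two}
\ee

(ii) For all $\rv$ and $U>0$ such that $Ur\le M\nu$,
\be
\Prob(|\delta_\rv u|>U)\le C(u_r/U)^{p_*}.
\label{tail}
\ee

\pf By (\ref{H}) and subadditivity, $s(r)\le C$ for $1\le r\le M$. This
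gives the upper bound in (i), and the Lemma gives the lower bound.

In (ii), if $r\ge1$ then $U\le Mu_r$ and there is nothing to prove. If
$r\le1$, then (\ref{split}) and Markov's inequality bound the probability
by
\[
Cr^2/U^2+C(\sigma(r)/U)^{p_*}.
\]
For the second term, note that $\sigma(r)\le r^{(y-2)/2}\le u_r$. For the
first, $U\le M/r$ gives $r^2/U^2\le M^{p_*-2}r^{4-p_*}U^{-p_*}$. The
value $p_*=12/y$ is exactly the one for which
$r^{4-p_*}=u_r^{p_*}$.\eop

Part (i) shows that the local Reynolds number $rs(r)/\nu$ crosses $1$ at a
scale comparable to $\eta$. It also shows that no factor
$(\eta/L)^{\zeta_p-p(y-3)/3}$, and not even a logarithm, has built up on
the way down from $L$. Still, a bound over a fixed range of $r/\eta$ does
not by itself define an exponent \cite{FGHR08}. To enter the inertial
range we must assume that viscosity is unimportant there.

Fix $D$ and $L$, and consider a family of stationary laws indexed by
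$\nu\le\nu_0$, each satisfying our standing assumptions. The hypotheses
are as follows.

\smallskip
(H1) $\la|u|^4\ra_\nu$ stays bounded for $\nu\le\nu_0$.

(H2) There are $A,M\ge1$ such that
\[
\Prob_\nu(|\delta_\rv u|>AU)\le A\,\Prob_{\nu'}(|\delta_\rv u|>U)
\]
whenever $\nu\le\nu'\le\nu_0$, $Ur=M\nu'$ and $\eta(\nu)\le r\le L$.

\smallskip\noindent
Hypothesis (H2) says that once the Reynolds number of an increment has
reached $M$, a further decrease of the viscosity does not make that
increment much more likely. It is a one-sided form of the viscous cutoff
rule of the multifractal model \cite{PV87,N90,FV91}. That rule was devised
for intermittent flows, and (H2) presupposes neither a power law nor
self-similarity.

\head{Theorem 3} Let $3<y<4$ and assume (H1) and (H2). Then (\ref{two})
holds for all $0<p<12/y$ throughout the range $\eta\le r\le L/L_0$, with
constants independent of $\nu$ and $\rv$. In particular
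\[
\zeta_p=p(y-3)/3,\qquad 0<p<12/y .
\]

\pf Here $3<p_*<4$. We claim that
$\Prob_\nu(|\delta_\rv u|>AU)\le C(u_r/U)^{p_*}$ for every $U$. There are
three cases.

If $Ur\le M\nu$, the claim follows from (\ref{tail}). If
$M\nu\le Ur\le M\nu_0$, apply (H2) with $\nu'=Ur/M$, and then
(\ref{tail}) at the viscosity $\nu'$. The right side of (\ref{tail}) does
not contain the viscosity, so the claim again follows. If $Ur>M\nu_0$,
(H1) bounds the probability by $CU^{-4}\le Cr^{4-p_*}U^{-p_*}$, and
$r^{4-p_*}$ is proportional to $u_r^{p_*}$.

Integration over $U$ gives $\|\delta_\rv u\|_p\le Cu_r$ for $p<p_*$. We
also have $s(\eta)\le Cu_\eta$ by (\ref{H}), and $u_r$ increases with
$r$. Hence $s(r)\le Cu_r$, and the Lemma gives the lower bound.\eop

For $p\le2$ less is needed. It suffices that
$s_\nu(r)\le As_{\nu'}(r)$ whenever $\nu\le\nu'\le\nu_0$ and
$r=M\eta(\nu')$, which is a one-sided form of Kolmogorov's second
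similarity hypothesis. Indeed (\ref{H}), applied at $\nu'$, then gives
$s_\nu(r)\le Cu_r$, and the Lemma applies as before.

Theorem 3 gives a lower bound for the critical order, $p_c\ge12/y$. At
$y=3.5$ this is $24/7$, which covers the first three orders in
\cite{BLT04}. As $y\to4$ the bound tends to $3$. This is where the line
$p/3$ meets the measured anomalous exponents, so in the scenario of
\cite{BCLST04} the bound cannot be improved in that limit.

We now return to unconditional statements, and consider the shape of the
probability density of the increments. Let
$\sigma_z=\|\delta_\rv z\cdot\rh\|_2$ be their standard deviation for the
Stokes equation.

\head{Theorem 4} Let $y<4$ and $r\le\eta$, and put
$\rho=(\kappa\eta)^{-(4-y)/2}$. The variable
$\xi=\delta_\rv u\cdot\rh/\sigma_z$ can be coupled with a standard normal
variable $G$ so that
\[
\|\xi-G\|_1\le C\rho,\qquad\|\xi-G\|_2\le C\rho^{1/3}.
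\]
Thus, as $r/\eta\to0$ and $K\eta\to\infty$, the increments normalized to
unit variance become Gaussian, uniformly in $Re$.

\pf We have
\[
\sigma_z^2=\sum_kF_k|P(k)\rh|^2(1-\cos k\cdot\rv)/k^2 .
\]
Keeping only $\kappa/2\le|k|\le\kappa$ gives
$\sigma_z\ge c\sigma(r)=cr/\rho$. Realize $u$ as $v$, and take
$G=\delta_\rv z\cdot\rh/\sigma_z$. Integrating (\ref{coupling}) along
$\rv$ gives the first bound.

Next write $\xi=\xi'+\xi''$ according to (\ref{split}). Then
$\|\xi''\|_2\le C\rho$, $\|\xi'-G\|_1\le C\rho$ and $\|\xi'-G\|_4\le C$.
The second bound follows from
$\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$.\eop

In \cite{BLT04} the two regimes differed most in the statistics of the
dissipation, and it is there that the threshold can be located exactly.
Let $\varepsilon_r$ be the average of $\nu|\nabla u|^2$ over a cube of
side $r$. Its mean is $\epsilon$, and we measure its fluctuations by
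\[
\Delta_r=\la|\varepsilon_r/\epsilon-1|\ra .
\]

\head{Theorem 5} The following hold for all $\eta\le r\le2\pi L$.

(i) If $y<4$, then $c\,\epsilon^q\le\la\varepsilon_r^q\ra\le\epsilon^q$
for $0<q\le1$, and
\[
\Delta_r\le C(K\eta)^{-(4-y)/4}.
\]

(ii) If $y=4$, then $\Delta_r\le C[\ln^2(L/\eta)/\ln(KL)]^{1/4}$.

(iii) If $y>4$ and $V^2=\la|u|^2\ra$, then
\[
\Delta_r\ge c\,\min(1,\epsilon L/V^3)^4\ge c\,Re^{-6}.
\]

In particular, at every Reynolds number, $\Delta_r\to0$ as $K\to\infty$ if
and only if $y\le4$.

\pf Let $y<4$. Equation (\ref{coupling}) and the Gaussianity of $z$ give
$\|\nabla u\|_1\ge c\sqrt\epsilon-C$. Theorem 2(i) at $r=1$ gives
$\|\nabla u\|_1\ge c$. Together they imply
$\|\nabla u\|_1\ge c\|\nabla u\|_2$. Interpolating as in (\ref{int}), we
get $\la|\nabla u|^{2q}\ra\ge c\,\epsilon^q$. Jensen's inequality,
$\la|\nabla u|^{2q}\ra\le\la\varepsilon_r^q\ra\le\epsilon^q$, then proves
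the statement on moments.

The bounds on $\Delta_r$ in (i) and (ii) both follow from
\be
\Delta_r\le C(\Lambda^2/\epsilon)^{1/4}.
\label{D}
\ee
Averaging over subcubes cannot increase $\Delta_r$, so it is enough to
prove (\ref{D}) for $1/2\le r\le1$. We center the cube at the origin. At
each of its points $|\nabla v|^2$ and $|\nabla z|^2$ have the same mean
$\epsilon$. Therefore
\begin{align*}
\big\||\nabla v|^2-|\nabla z|^2\big\|_1
&=2\la(|\nabla z|^2-|\nabla v|^2)_+\ra\\
&\le4\la|\nabla z||\nabla w|\ra\le C\epsilon^{3/4}\Lambda^{1/2}.
\end{align*}
In the last step we used (\ref{hold}) with $\theta=1/2$, the bound
(\ref{coupling}), and $\|\nabla w\|_2\le2\sqrt\epsilon$.

It remains to treat the Gaussian field. By Wick's theorem, the variance of
the average of $|\nabla z|^2$ over the cube is at most
$C\sum_{k,k'}F_kF_{k'}|\chi(k-k')|^2$, where $\chi(k)$ is the average of
$e^{ik\cdot x}$ over the cube. Since $|\chi|\le1$, the terms with
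$|k|\le1$ add up to at most $\Lambda\epsilon$. For $|k|>1$ we have
$F_k\le L^{-3}$, while $\sum_k|\chi(k)|^2=(2\pi L/r)^3$. These terms add
up to at most $C\epsilon$. The relative standard deviation is thus at
most $C(\Lambda/\epsilon)^{1/2}$, and (\ref{D}) follows because
$c\le\Lambda\le\epsilon$.

Part (iii) is a quantitative form of Landau's remark on large-scale
fluctuations of the dissipation \cite{frisch}. We use a balance relation
of the type introduced by Kuksin and Penrose \cite{KP05}. Let ${\cal E}$
and $\bar\varepsilon$ be the box averages of $|u|^2/2$ and
$|\nabla u|^2$. By Jensen's inequality,
$\epsilon\Delta_r\ge\|\bar\varepsilon-\epsilon\|_1$. It\^o's formula gives
\[
\la f'({\cal E})(\bar\varepsilon-\epsilon)\ra
=\tfrac12\Big\la f''({\cal E})\sum_kF_k|\hat u_k|^2\Big\ra .
\]
Take $f'({\cal E})=1-e^{-{\cal E}/R}$. Let $Y$ be the real part of the
second component of $\hat u_k$ at $k=(1/L,0,0)$. For $y>4$ this mode has
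$F_k\ge c\,\epsilon$, and so
\[
\Delta_r\ge cR^{-1}\la Y^2\,1_{{\cal E}\le R}\ra .
\]
Put $a=\|Y\|_1$ and $R=2V^4/a^2$. The Markov and Schwarz inequalities
give $\la|Y|1_{{\cal E}>R}\ra\le a/2$. Hence
$\la Y^21_{{\cal E}\le R}\ra\ge a^2/4$, and $\Delta_r\ge c(a/V)^4$.

The drift of $Y$ in (\ref{ns}) has mean modulus at most $V^2/L+V/L^2$,
and its noise has $g^2=F_k/2$. Moreover $V^2\le\epsilon L^2$ by
(\ref{bal}). Inequality (\ref{ito}) then gives
$a/V\ge c\min(1,\epsilon L/V^3)$. Finally, $V^2\le\epsilon L^2$ and
$\epsilon\le CL^{y-4}$ give $\epsilon L/V^3\ge c\,Re^{-3/2}$.\eop

For $y<4$, the moments of $\varepsilon_r$ of order up to one therefore
show no multifractality anywhere between $\eta$ and $L$. This is true
even if the forcing stops at $K=1/\eta$. For $y>4$, the lower bound on
$\Delta_r$ is also uniform in $Re$ if the energy stays bounded as
$\nu\to0$.

To summarize, for $8/3<y<4$ the Navier-Stokes velocity is the sum of a
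field whose increments are no larger than those of the Stokes solution,
at any order, and a remainder which dissipates at most $CD\eta^{y-4}$. The
constants depend neither on the Reynolds number nor on the cutoff. This
fixes the dissipative scale and the size of the increments there, and it
makes the far dissipation range Gaussian. It also turns the value $y_c=4$,
inferred in \cite{BLT04} from the energy flux and two simulated slopes,
into the exact threshold for self-averaging of the dissipation.

Two limitations should be kept in mind. First, we have not proved (H1) or
(H2), so the inertial-range exponents remain conditional. Our
estimates do not use vortex stretching and cannot exclude an inverse
cascade. In two dimensions such a cascade does invalidate the RG spectrum
\cite{MMM09}, so removing the hypotheses will need an argument specific to
three dimensions. Second, we do not determine the exponents of order
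$p\ge12/y$, nor do we prove universality for $y>4$. Theorem 4 concerns
$r\ll\eta$, whereas the probability densities of \cite{BLT04} were
measured at larger separations and with hyperviscosity. Rare intermittent
events of the kind discussed in \cite{BLT04,BCLST04} may well survive for
$y<4$. If they do, they are carried by the remainder $u''$, and
(\ref{split}) and (\ref{tail}) limit how frequent they can be.

\end{document}
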